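# A short proof of uniqueness and global attraction of the two-phase Barenblatt profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ait Hammou Oulhaj, Cancès, Chainais-Hillairet and Laurençot proved that the two-phase porous medium equation in the plane has exactly one self-similar profile with given masses, and that this profile attracts the weak solutions. We give a short, self-contained proof. A sign argument shows that each phase of a steady state lies where its potential is globally minimal. This gives uniqueness by completing a square, and one formula for the profile that is valid for all parameters. Convergence follows from Rellich's theorem along a single sequence of times and a virial identity.

## 1. The theorem

### Setting

Fix $\rho\in(0,1)$, $\nu>0$ and $M_1,M_2>0$, and put $b(x)=|x|^2/8$ on $\mathbb R^2$. In self-similar variables, the two-phase porous medium equation (also called the seawater intrusion or thin film Muskat system) for $u=(u_1,u_2)=(f,g)$ is

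$$
\partial_t f=\nu\operatorname{div}(f\nabla\phi_1),\qquad 
\partial_t g=\operatorname{div}(g\nabla\phi_2),
\tag{1}
$$

where $\phi_1=f+g+b/\nu$ and $\phi_2=\rho f+g+b$.

Throughout, $\{i,j\}=\{1,2\}$, and we write

$$
\phi_i=\phi_i[u]=u_i+k_iu_j+c_ib,\qquad (k_1,k_2)=(1,\rho),\quad (c_1,c_2)=(1/\nu,1).
$$

Let $\mathcal K$ be the set of pairs of nonnegative functions in $L^2(\mathbb R^2)$ with finite second moments and $\int u_i=M_i$. A pair $u\in\mathcal K\cap H^1$ is *stationary* if $\operatorname{div}(u_i\nabla\phi_i)=0$ in distributions for $i=1,2$. It has *zero flux* if $u_i\nabla\phi_i=0$ a.e. for $i=1,2$.

The energy is

$$
\mathcal E(u)=\int \big(Q(u)+bP(u)\big),\qquad 
Q(u)=\frac\rho2(f+g)^2+\frac{1-\rho}2g^2,\qquad P(u)=\frac\rho\nu f+g.
$$

The quadratic form $Q$ is positive definite. We also use

$$
\begin{aligned}
\mathcal I(u)&=\int\big(\nu\rho f|\nabla\phi_1|^2+g|\nabla\phi_2|^2\big),\\
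\mathcal H(u)&=\int(\rho f\log f+\nu g\log g),\\
\mathcal D(u)&=\nu\rho\|\nabla(f+g)\|_2^2+\nu(1-\rho)\|\nabla g\|_2^2.
\end{aligned}
$$

The convergence theorem of [1] concerns weak solutions of (1) that start in $\mathcal K$, belong to $L^2_{\rm loc}([0,\infty);H^1)$, and satisfy the energy and entropy inequalities

$$
\mathcal E(u(t))+\int_s^t\mathcal I(u)\le\mathcal E(u(s))\qquad(0\le s\le t),
\tag{2}
$$

$$
\mathcal H(u(t))+\int_0^t\mathcal D(u)\le\mathcal H(u(0))+C_0t\qquad(t\ge0)
\tag{3}
$$

for some constant $C_0$. These solutions stay in $\mathcal K$: their fluxes are integrable on $(0,T)\times\mathbb R^2$, so testing (1) with cutoffs gives conservation of mass. Their construction is a separate result, taken in [1] from the method of [3, 4]. It is neither used nor reproved here.

### Statement

**Theorem.**

**(A) The profile.** *There is exactly one stationary pair $U=(F,G)$ in $\mathcal K\cap H^1$. It has zero flux and is the unique minimizer of $\mathcal E$ on $\mathcal K$. For suitable constants $\lambda_1,\lambda_2$,*

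$$
U_i=\big(\min\{\ell_i,m_i\}\big)_+,\qquad 
\ell_i=\lambda_i-c_ib,\qquad 
m_i=\frac{\ell_i-k_i\ell_j}{1-\rho}.
\tag{4}
$$

*The functions $F,G$ are radial, Lipschitz and compactly supported. The sets $E_F=\{F>0\}$ and $E_G=\{G>0\}$ are bounded and connected.*

**(B) Convergence.** *Let $u:[0,\infty)\to\mathcal K$ belong to $L^2_{\rm loc}([0,\infty);H^1)$ and satisfy (2) and (3). Then $u(t)\to U$ in $L^2(\mathbb R^2;\mathbb R^2)$ and $\mathcal E(u(t))\to\mathcal E(U)$ as $t\to\infty$.*

**(C) Classification.** *Define $\nu_1^\star<\nu_2^\star<\nu_3^\star$ by*

$$
\nu_1^\star=\frac{\rho^2M_1}{\rho M_1+(1-\rho)M_2},\qquad
\nu_2^\star=\frac{\rho M_1+M_2}{M_1+M_2},\qquad
\nu_3^\star=1+(1-\rho)\frac{M_1}{M_2}.
$$

*The positivity sets are as follows.*

| Range | Shape |
|---|---|
| $\nu\le\nu_1^\star$ | $E_F$ is a disc, and $E_G$ is an annulus containing $\partial E_F$ |
| $\nu_1^\star<\nu\le\nu_2^\star$ | two discs, with $E_F\subseteq E_G$ |
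| $\nu_2^\star\le\nu<\nu_3^\star$ | two discs, with $E_G\subseteq E_F$ |
| $\nu_3^\star\le\nu$ | $E_G$ is a disc, and $E_F$ is an annulus containing $\partial E_G$ |

*The discs coincide exactly when $\nu=\nu_2^\star$. The annulus has inner radius zero exactly when $\nu\in\{\nu_1^\star,\nu_3^\star\}$.*

### Previous work

The theorem is due to Ait Hammou Oulhaj, Cancès, Chainais-Hillairet and Laurençot [1]. Parts (A), (B) and (C) contain their Theorem 2.1, Theorem 2.2 and Section 4 respectively (arXiv numbering). We know of no other proof.

In one dimension, the even profile was found by Woods and Mason [6]. Laurençot and Matioc [5] classified all one-dimensional profiles, showed that they can form a continuum, and proved convergence to one of them. In particular, strict convexity of the energy does not by itself give uniqueness of steady states.

Beck, Matthes and Zizza [2] proved exponential convergence for weakly coupled systems of a similar form. Their hypotheses exclude the coupling $fg$ that occurs here.

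### What is new

The contribution is the proof, which removes the three long parts of the argument in [1].

1. **Uniqueness.** In [1], the possible supports are reduced to four configurations, and a nonlinear algebraic system is solved for each. Uniqueness is then read off from the resulting parameter ranges. We use Lemma 2 and the identity (9) instead. No configuration is listed and no radius is computed in the proof of (A) and (B).

2. **Existence and regularity.** In [1], a minimizer is found by the direct method. Its regularity comes from starting the evolution at it, which requires the existence theory for (1). We use formula (4) and the intermediate value theorem.

3. **Convergence.** In [1], time translates are shown to be compact using estimates on $\partial_tu$ in a dual space and the Aubin–Lions–Simon theorem. We need no estimate on time derivatives and no compactness in time.

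Formula (4) also reduces (C) to comparing the areas of two triangles. As a small extra, uniqueness holds without the weighted integrability condition on the potentials imposed in [1]. The profile (4) satisfies that condition because it is Lipschitz and compactly supported.

Some ingredients are borrowed, and all of them are proved below. The derivation of radial symmetry and the monotonicity of one phase come from [1, Lemmas 3.5 and 3.6]. The symmetry between the phases was noted in [5]. Condition (7) is the usual Euler–Lagrange condition for a minimizer; compare [2, Section 3]. The virial identity is classical, and second moments also play a role in [5].

We use only textbook facts about Sobolev spaces, and interior $H^2$ regularity for the Laplacian.

## 2. The profile: proof of (A)

We need two algebraic identities. Put $(w_1,w_2)=(\rho,1)$, so that $\partial_{u_i}(Q+bP)=w_i\phi_i$. For $u\in\mathcal K\cap H^1$, the product rule gives

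$$
J:=\sum_i w_iu_i\nabla\phi_i=\nabla\big(Q(u)\big)+P(u)\nabla b.
\tag{5}
$$

Next put $e_i=(c_i-k_ic_j)/(1-\rho)$. Since $k_1k_2=\rho$,

$$
\phi_i=k_i\phi_j+(1-\rho)(u_i+e_ib),\qquad e_i+k_ie_j=c_i>0.
\tag{6}
$$

**Lemma 1.** *A stationary pair $u\in\mathcal K\cap H^1$ has zero flux.*

*Proof.* Since $\operatorname{div}J=0$, identity (5) gives $\Delta(Q(u))=-\operatorname{div}(P(u)\nabla b)\in L^2_{\rm loc}$. Hence $Q(u)\in H^2_{\rm loc}\subset L^\infty_{\rm loc}$. So $u$ is locally bounded and $u_i\nabla\phi_i\in L^2_{\rm loc}$.

We may therefore test the $i$-th equation with any compactly supported $H^1$ function. Since $\phi_i\ge c_ib$, the function $(n-\phi_i)_+$ is admissible. It gives $\int_{\{\phi_i<n\}}u_i|\nabla\phi_i|^2=0$ for every $n$. ∎

The next lemma is the main step.

**Lemma 2.** *If $u\in\mathcal K\cap H^1$ has zero flux, there are constants $\lambda_1,\lambda_2$ such that*

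$$
\phi_i\ge\lambda_i\ \text{ on }\mathbb R^2,\qquad \phi_i=\lambda_i\ \text{ on }\{u_i>0\}\qquad(i=1,2).
\tag{7}
$$

*Proof.* The gradient of a Sobolev function vanishes a.e. on its zero set. So $\nabla u_j=0$ a.e. on $\{u_j=0\}$, while $\nabla\phi_j=0$ a.e. on $\{u_j>0\}$ by hypothesis. Differentiate the definition of $\phi_i$ on the first set and (6) on the second. We get, a.e.,

$$
\nabla\phi_i=\theta_i(\nabla u_i+\gamma_i\nabla b),\qquad
(\theta_i,\gamma_i)=
\begin{cases}
(1,\ c_i)&\text{where }u_j=0,\\
(1-\rho,\ e_i)&\text{where }u_j>0.
\end{cases}
$$

The same dichotomy for the index $i$ now gives

$$
\nabla u_i=-\gamma_i\mathbf 1_{\{u_i>0\}}\,\frac x4,\qquad 
\nabla\phi_i=\theta_i\gamma_i\mathbf 1_{\{u_i=0\}}\,\frac x4.
\tag{8}
$$

Thus $u_i$ and $\phi_i$ are locally Lipschitz with zero angular derivative. They are therefore functions of $r=|x|$.

We claim that there is $r_i\in[0,\infty]$ such that $\gamma_i\le0$ for $r<r_i$ and $\gamma_i\ge0$ for $r>r_i$. If $e_i\ge0$, take $r_i=0$. If $e_i<0$, then $e_j>0$ by (6). In that case $\gamma_j>0$ everywhere, so $u_j$ is nonincreasing by (8), and we take $r_i=\sup\{r:u_j(r)>0\}$. This proves the claim.

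By (8), $u_i$ is nondecreasing for $r<r_i$ and nonincreasing for $r>r_i$, and $\phi_i$ does the opposite. Since $u_i$ has finite positive mass, $r_i<\infty$. Hence $\phi_i$ attains its global minimum $\lambda_i$ at $r_i$, and $\{r:u_i(r)>0\}$ is an interval containing $r_i$. On this interval $\phi_i$ is constant by (8), so it equals $\lambda_i$. ∎

**Minimality and uniqueness.** Let $U\in\mathcal K\cap H^1$ be stationary. By Lemmas 1 and 2 it satisfies (7). For any $v\in\mathcal K$, expand the quadratic functional $\mathcal E$ around $U$. Since $\int v_i=\int U_i$ and $(\phi_i[U]-\lambda_i)U_i=0$,

$$
\begin{aligned}
\mathcal E(v)-\mathcal E(U)
&=\int Q(v-U)+\sum_iw_i\int\phi_i[U]\,(v_i-U_i)\\
&=\int Q(v-U)+\sum_iw_i\int(\phi_i[U]-\lambda_i)\,v_i
\ \ge\ \int Q(v-U).
\end{aligned}
\tag{9}
$$

So $U$ is the unique minimizer of $\mathcal E$ on $\mathcal K$. In particular, there is at most one stationary pair.

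**The formula.** Fix any $\lambda\in\mathbb R^2$. For a nonnegative pair $U$, condition (7) is equivalent to the pointwise system

$$
U_i=(\ell_i-k_iU_j)_+\qquad(i=1,2).
\tag{10}
$$

Eliminating $U_j$ turns this system into the scalar equation

$$
U_i=\Pi\big((1-\rho)m_i+\rho U_i\big),
$$

where $\Pi(y)=(\min\{\ell_i,y\})_+$ is the nearest-point projection onto $[0,(\ell_i)_+]$. The right side is a contraction in $U_i$, so there is exactly one solution. Since $\Pi$ is constant on the segment from $m_i$ to $\Pi(m_i)$, that solution is $\Pi(m_i)$. Thus (4) is the unique solution of (10). We denote it by $U^\lambda$.

Each $U^\lambda_i$ is a continuous piecewise affine function of $b$ that vanishes for $b\ge\lambda_i/c_i$. So it is radial, Lipschitz and compactly supported. It is positive exactly where the two affine inequalities $\ell_i>0$ and $m_i>0$ hold, that is, for $b$ in a bounded interval. Its positivity set in $\mathbb R^2$ is therefore bounded and connected. By (7), $U^\lambda$ has zero flux.

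**Existence.** It remains to adjust the masses $N_i(\lambda)=\int U_i^\lambda$, which are continuous in $\lambda$. Take $\lambda=(1-t,t)$ with $0\le t\le1$. By (10) at $x=0$, we have $N_1+N_2>0$. Moreover $N_2=0$ at $t=0$ and $N_1=0$ at $t=1$. Hence, for some $t$,

$$
\frac{N_2}{N_1+N_2}=\frac{M_2}{M_1+M_2}.
$$

Since $U^{\alpha\lambda}(x)=\alpha U^\lambda(x/\sqrt\alpha)$ for $\alpha>0$, replacing $\lambda$ by $\alpha\lambda$ multiplies both masses by $\alpha^2$. A suitable $\alpha$ gives the masses $M_1,M_2$. This proves (A). ∎

## 3. Convergence: proof of (B)

**Lemma 3.** *If $u\in\mathcal K\cap H^1$ and $\mathcal I(u)<\infty$, then*

$$
\Big|\mathcal E(u)-2\int Q(u)\Big|\le\sqrt{2\,\mathcal E(u)\,\mathcal I(u)}.
$$

*Proof.* By the Cauchy–Schwarz inequality,

$$
\Big(\int|x||J|\Big)^2\le \mathcal I(u)\int|x|^2P(u)\le8\,\mathcal I(u)\,\mathcal E(u).
$$

Take the scalar product of (5) with $x$, integrate by parts, and use $x\cdot\nabla b=2b$:

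$$
\int x\cdot J=-2\int Q(u)+2\int bP(u)=2\Big(\mathcal E(u)-2\int Q(u)\Big).
$$

The integration by parts is justified by inserting a cutoff $\chi(x/L)$ and letting $L\to\infty$, because $|x||J|$, $Q(u)$ and $bP(u)$ are integrable. ∎

Let $u$ be as in (B). Below, $C$ denotes constants independent of $t$ and $n$.

**Step 1: choice of times.** By (2), the energy is bounded and $\int_0^\infty\mathcal I(u)\le C$. The elementary inequalities

$$
-|x|^2z-e^{-|x|^2}\le z\log z\le z^2\qquad(z\ge0)
$$

then give $|\mathcal H(u(t))|\le C$. By (3),

$$
\int_0^n\big(\mathcal D(u)+n\,\mathcal I(u)\big)\,dt\le Cn\qquad(n\ge1).
$$

So there are times $t_n\in(0,n)$ such that $u^n=u(t_n)$ is bounded in $H^1$ and $\mathcal I(u^n)\le C/n$.

**Step 2: the limit is $U$.** By Rellich's theorem, a subsequence of $u^n$ converges to some $v$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. The second moments are bounded, so the convergence holds in $L^1(\mathbb R^2)$ and $v\in\mathcal K\cap H^1$. Since $H^1\subset L^4$, interpolation gives convergence in $L^2(\mathbb R^2)$ as well.

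The flux $u_i^n\nabla\phi_i[u^n]$ is the product of a strongly and a weakly convergent sequence in $L^2_{\rm loc}$. It therefore tends to $v_i\nabla\phi_i[v]$ in distributions. Its $L^1$ norm is at most $C\,\mathcal I(u^n)^{1/2}$, which tends to zero. So $v$ has zero flux, and $v=U$ by (A).

**Step 3: all times.** Apply Lemma 3 to $u^n$ and to $U$. Along the subsequence,

$$
\mathcal E(u^n)=2\int Q(u^n)+o(1)\ \longrightarrow\ 2\int Q(U)=\mathcal E(U).
$$

By (9) and (2), for every $t\ge n$,

$$
\int Q(u(t)-U)\le\mathcal E(u(t))-\mathcal E(U)\le\mathcal E(u^n)-\mathcal E(U).
$$

The right side tends to zero along the subsequence, and $Q$ is positive definite. This proves (B). ∎

## 4. Classification: proof of (C)

We regard all functions as functions of $s=b(x)\ge0$. For radial integrals $dx=8\pi\,ds$, so $\mu_i:=M_i/(4\pi)$ is twice the area under the graph of $U_i$. The functions $\ell_i$ and $m_i$ are affine with slopes $-c_i$ and $-e_i$, and

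$$
\ell_i=m_i+k_im_j\qquad(i=1,2).
\tag{11}
$$

**The shape.** From now on fix the labels $i,j$ so that $\lambda_i/c_i\le a:=\lambda_j/c_j$. Then $m_i(\lambda_i/c_i)\le0$. Since $U_i\not\equiv0$, the function $m_i$ is positive somewhere in $[0,\lambda_i/c_i)$. Hence $e_i>0$, and $m_i$ vanishes at some $\sigma\in(0,\lambda_i/c_i]$. By (4) and (11),

$$
\{U_i>0\}=[0,\sigma),\qquad 
U_j=(m_j)_+\ \text{ on }[0,\sigma],\qquad 
U_j=(\ell_j)_+\ \text{ on }[\sigma,\infty).
$$

Put $h=m_j(\sigma)=c_j(a-\sigma)\ge0$ and $\tau=\inf\{s:U_j(s)>0\}$. Since $U_j$ is continuous, nonzero, and nonincreasing beyond $\sigma$, we have $\tau<\sigma$. On $[\tau,\sigma]$ both $m_i$ and $m_j$ are nonnegative, so $(U_i,U_j)=(m_i,m_j)$ there. It follows that $U_j>0$ on $(\tau,a)$, and

$$
U_j+k_jU_i=c_j(a-s)_+,\qquad U_i=e_i(\sigma-s)_+\qquad(s\ge\tau).
\tag{12}
$$

**The thresholds.** The graphs in (12) bound two right triangles over $[\tau,\infty)$. Put $\kappa=e_i/c_j$. The ratio of their areas, computed first from the bases and then from the heights, is

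$$
R_\tau=\frac1\kappa\Big(\frac{a-\tau}{\sigma-\tau}\Big)^2=\kappa\Big(k_j+\frac{U_j(\tau)}{U_i(\tau)}\Big)^2.
$$

On $[0,\tau)$ we have $U_j=0<U_i$. Hence $R_\tau\ge R:=k_j+M_j/M_i$, with equality exactly when $\tau=0$. There are two possibilities.

- **Two discs: $U_j(0)>0$.** Then $\tau=0$, so $1/R\le\kappa<R/k_j^2$. Equality holds on the left exactly when $\sigma=a$.
- **A disc and an annulus: $U_j(0)=0$.** Then $U_j(\tau)=0$, so $\kappa\ge R/k_j^2$, with equality exactly when $\tau=0$. Also $h>0$, since otherwise $U_j\equiv0$. Thus $\tau<\sigma<a$.

We solve these inequalities for $\nu$:

| | $\kappa$ | $R$ | two discs | disc and annulus |
|---|---|---|---|---|
| $i=1$ | $\dfrac{1-\nu}{\nu(1-\rho)}$ | $\rho+\dfrac{M_2}{M_1}$ | $\nu_1^\star<\nu\le\nu_2^\star$ | $\nu\le\nu_1^\star$ |
| $i=2$ | $\dfrac{\nu-\rho}{1-\rho}$ | $1+\dfrac{M_1}{M_2}$ | $\nu_2^\star\le\nu<\nu_3^\star$ | $\nu\ge\nu_3^\star$ |

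The four alternatives are exhaustive. Their ranges overlap only at $\nu_2^\star$, where $\sigma=a$ and the two discs coincide. Hence $\nu$ determines the shape as stated, which proves (C). ∎

**The constants.** The explicit values of the constants follow as well. We always have

$$
\lambda_j=c_ja,\qquad \lambda_i=c_i\sigma+k_ih,\qquad h=c_j(a-\sigma).
\tag{13}
$$

For two discs, integrating (12) gives

$$
\sigma^2=\frac{\mu_i}{e_i},\qquad a^2=\frac{\mu_j+k_j\mu_i}{c_j}.
$$

For a disc and an annulus, the graph of $U_j$ is a triangle of height $h$ with slopes $|e_j|$ and $-c_j$, so $\tau=\sigma-h/|e_j|$. Also $U_i(0)=\lambda_i$ by (10), and (5) with $J=0$ gives $Q(U(0))=\int_0^\infty P(U)\,ds$. Therefore

$$
h^2\Big(\frac1{|e_j|}+\frac1{c_j}\Big)=\mu_j,\qquad 
w_i\lambda_i^2=\frac\rho\nu\,\mu_1+\mu_2.
$$

In both cases (13) determines the remaining constants. The free boundaries have radii $\sqrt{8\sigma}$ and $\sqrt{8a}$, together with $\sqrt{8\tau}$ in the annular case.
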